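\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\hull}{hull}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\cH}{\check H}

\begin{document}

\title{Punctures and compact subsets of ending lamination space}
\author{Claude}
\date{Autonomous unpublished manuscript}

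\begin{abstract}
Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $n=3g+p-4\ge 1$. We show that the top degree in which a compact subset of $\EL(S)$ can have nonzero \v Cech cohomology is $n+\epsilon(g)$, where $\epsilon(g)$ depends only on the genus. If $p\ge 2$, this is also the largest dimension of a compact subset of $\EL(S)$. Furthermore, every Steenrod homology class of $\EL(S)$ of positive degree persists, one degree higher, when a puncture is added.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We study how the space $\EL(S)$ of ending laminations of $S=S_{g,p}$ depends on the number of punctures. An ending lamination is a minimal, filling geodesic lamination, and $\EL(S)$ carries the coarse Hausdorff topology. By Klarreich \cite{K} it is the Gromov boundary of the curve complex $\mC(S)$. Throughout, $n=3g+p-4\ge 1$, so that $\dim\PML(S)=2n+1$.

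Let $\BR^r_m$ be the space of points of $\BR^r$ with at most $m$ rational coordinates. Hensel and Przytycki \cite{HP} showed that $\EL(S_{0,5})$ and $\EL(S_{1,2})$ are homeomorphic to $\BR^3_1$. They conjectured that $\EL(S)$ is always the N\"obeling space $\BR^{2n+1}_n$. Gabai \cite{G} proved this for punctured spheres and for $S_{2,0}$, and showed in general that $\dim\EL(S)\le n+g$. Bestvina and Bromberg \cite{BB} obtained the same bound for the capacity dimension; see also \cite{BBR}. Guided by the homology of the curve complex, Gabai conjectured that for $g\ge2$ the answer is instead $\BR^{2n+1}_{n+g-2}$ if $p=0$ and $\BR^{2n+1}_{n+g-1}$ if $p>0$.

The space $\BR^{2n+1}_m$, $m\le 2n$, is $m$-dimensional and contains $m$-spheres. Thus the two conjectures are distinguished by either of the following topological invariants:
\begin{align*}
\kappa(S)&=\max\{\dim K \mid K\subset\EL(S)\text{ compact}\},\\
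c(S)&=\max\{k\mid \cH^k(K;\BZ)\ne0\text{ for some compact }K\subset\EL(S)\}.
\end{align*}
Our main result determines how $c$ depends on $p$ in every genus, and does the same for $\kappa$ when $p\ge 2$.

\begin{theorem}\label{main}
For each $g\ge0$ there is an integer $\epsilon(g)$ such that, whenever $3g+p\ge5$,
$$c(S_{g,p})=3g+p-4+\epsilon(g).$$
If $p\ge2$, then $\kappa(S_{g,p})=c(S_{g,p})$. If $p\le1$, then $\kappa(S_{g,p})-c(S_{g,p})\in\{0,1\}$.
\end{theorem}

The second result applies in all degrees. Here $H^{st}_*$ is Steenrod homology with compact supports, the theory that appears in Gabai's duality conjecture.

\begin{theorem}\label{steenrod}
If $3g+p\ge5$ and $k\ge1$, there is a surjective homomorphism
$$H^{st}_{k+1}(\EL(S_{g,p+1}))\to H^{st}_k(\EL(S_{g,p})).$$
\end{theorem}

\begin{remark}
These results fall short of the central problem, which is to identify $\EL(S)$. We do not compute $\epsilon(g)$ for $g\ge3$, and we do not show that $\dim\EL(S)$ is attained on a compact subset. We do show that a cycle of dimension greater than $n$, if it exists for one surface of genus $g$, exists for all of them.
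\end{remark}

Our starting point is the universal Cannon--Thurston map of Leininger, Mj and Schleimer \cite{LMS}, extended to punctured surfaces by G\"ultepe, Leininger and Pho-On \cite{GLP}. When $S$ is closed, one gains a dimension by sliding the new puncture across the leaves, as in Leininger--Schleimer \cite{LS}. This fails when $S$ already has a puncture. For a dense set of positions the two punctures lie in one complementary region, and the lamination no longer fills.

To get around this we first gain two dimensions and then give one back. For compact $K\subset\EL(S)$ we collapse the circle at infinity along all the laminations of $K$ at once. The quotient $D_K$ has the cohomology of the double suspension of $K$, and the points of $D_K$ that must be avoided form a $0$-dimensional set. For closed $S$, special cases of $D_K$ are familiar. If $K$ has two points, it is the sphere of Cannon and Thurston \cite{CT}. If $K$ is the limit set of a convex cocompact group, it is the boundary of the corresponding surface group extension, by Mitra \cite{Mi}.

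In \S1 we collect facts about the Cannon--Thurston map. In \S2 we construct $D_K$, prove the lower bound in Theorem \ref{main}, and prove Theorem \ref{steenrod}. In \S3 we prove the upper bounds. Applications are in \S4 and problems in \S5.

\section{Basic definitions and facts}

\begin{notation}
Fix a complete finite area hyperbolic metric $S=\BH/\pi$. We use the Klein model, so $\bar\BH=\BH\cup S^1$ is a closed Euclidean disc. Convex hulls are taken in $\bar\BH$. Let $S^+$ be $S$ with one more puncture, and write $E=\EL(S)$ and $E^+=\EL(S^+)$. The group $\pi$ acts on $E^+$ by point pushing. The preimage in $\BH$ of a lamination $\lambda$ is $\tilde\lambda$. A geodesic of $\BH$ is \emph{simple} if it crosses none of its translates.

Cohomology is \v Cech cohomology with integer coefficients, and $H_c^*$ denotes compact supports. We use the Vietoris--Begle theorem, the K\"unneth formula and the Leray spectral sequence as in \cite{Br}, and dimension theory as in \cite{HW}.
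\end{notation}

From \cite[\S1]{G} we need that $E$ is separable and metrizable, and two further facts. If $\lambda_i\to\lambda$ in $E$, then every projective limit of transverse measures on the $\lambda_i$ has support $\lambda$. If $\nu_i\to\nu$ in $\PML(S)$, then every leaf of $\nu$ is a limit of leaves of the $\nu_i$. The latter is called \emph{super convergence}.

\begin{lemma}\label{kc}
$c(S)\le\kappa(S)\le c(S)+1<\infty$.
\end{lemma}

\begin{proof}
By \cite[\S15]{G}, $E$ is finite dimensional. So the dimension of a compact $K\subset E$ is the largest $m$ such that $\cH^m(K,F)\ne0$ for some closed $F\subset K$. Apply the exact sequence of the pair.
\end{proof}

\begin{definition}
A \emph{piece} of $\lambda\in E$ is the closure in $\bar\BH$ either of a component of $\BH\setminus\tilde\lambda$, or of a leaf that bounds no such component. Each parabolic fixed point $a$ lies in exactly one piece, the \emph{cusp piece} $P_a(\lambda)$. It is an ideal polygon with infinitely many vertices, which accumulate only at $a$. Every other piece is a segment or a finite sided ideal polygon. The \emph{vertices} of a piece are its ideal points other than the parabolic one.
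\end{definition}

Each piece is the convex hull of its ideal points. The pieces of $\lambda$ are pairwise disjoint and cover $\BH$, and a geodesic crosses no leaf of $\tilde\lambda$ exactly when it lies in a piece. Since leaves are dense, if $p\ge1$ then any two distinct non-cusp pieces are separated by a side of a cusp piece.

\begin{definition}
Let $A\subset S^1$ be the set of endpoints of rays whose projections cross every simple closed geodesic infinitely often, and let $N=S^1\setminus A$. Thus $N$ is the union of the limit sets of the components of $\BH\setminus\tilde\gamma$, over all simple closed geodesics $\gamma$. It is $\sigma$-compact and dense, and contains the parabolic points.
\end{definition}

\begin{lemma}\label{pieces}
i) A vertex of a piece of $\lambda$ lies in $A$ and determines $\lambda$.

ii) A simple geodesic with an endpoint in $A$ lies in a piece of some $\lambda\in E$.

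iii) Let $\lambda_i,\lambda\in E$. Let $\ell_i$ be a geodesic in a piece of $\lambda_i$, and suppose that $\ell_i$ converges to a geodesic $\ell$. Then $\lambda_i\to\lambda$ if and only if $\ell$ lies in a piece of $\lambda$.
\end{lemma}

\begin{proof}
A ray to a vertex is asymptotic to a half leaf, so its projection accumulates exactly on $\lambda$. This gives i).

For ii), the projection of the given end does not run straight out a cusp. Being simple, it stays in a compact set. It therefore accumulates on a minimal lamination $\lambda$, which the geodesic does not cross. Since the endpoint is in $A$, $\lambda$ is not a closed geodesic. Suppose that $\lambda$ fills a proper subsurface. The end enters this subsurface through a boundary curve. It then lies in a crown, and must run out a spike without crossing that curve again. This is a contradiction, so $\lambda\in E$.

For iii), pass to a subsequence so that measures on the $\lambda_i$ converge projectively to some $\nu$. By super convergence $\tilde\nu$ does not cross $\ell$. If $\lambda_i\to\lambda$, then $\nu$ has support $\lambda$, so $\ell$ lies in a piece of $\lambda$. Conversely, if $\ell$ lies in a piece of $\lambda$, then its projection accumulates on $\lambda$. Hence $\nu$ does not cross $\lambda$, and so has support $\lambda$. This holds for every such subsequence, so $\lambda_i\to\lambda$.
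\end{proof}

Let $\mC^s\subset\mC(S^+)$ be the full subcomplex spanned by the curves that stay essential in $S$. If $p=0$ it is all of $\mC(S^+)$. By Kent, Leininger and Schleimer \cite{KLS}, its vertices are the pairs $(\gamma,U)$, where $\gamma$ is a simple closed geodesic of $S$ and $U$ is a component of $\BH\setminus\tilde\gamma$. The region $U$ records the position of the new puncture. The regions of adjacent vertices have intersecting closures. A generator of the stabilizer of a side of $U$ acts on $S^+$ as the product of opposite Dehn twists about $(\gamma,U)$ and $(\gamma,U')$, where $U'$ is the region across that side.

\begin{theorem}[\cite{LMS} for $p=0$, \cite{GLP} for $p\ge1$]\label{ct}
The complex $\mC^s$ is Gromov hyperbolic, and $\partial\mC^s$ contains $E^+$ as a subspace. Curves that converge in $\mC^s$ to $\mu\in E^+$ do so in the coarse Hausdorff sense. Each remaining point of $\partial\mC^s$ is an ending lamination of the complement of a twice punctured disc containing the new puncture. There is a continuous $\pi$-equivariant surjection $q:A\to\partial\mC^s$ with the following properties.

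i) For fixed $\gamma$, if $w_i\in U_i$ and $w_i\to x\in A$, then $(\gamma,U_i)\to q(x)$.

ii) Distinct points have the same image if and only if they are vertices of one piece of some $\lambda\in E$.

iii) If $p=0$, then $q$ is a quotient map.
\end{theorem}

A parabolic element of $\pi$ acts as a nonzero power of a Dehn twist. It fixes no point of $E^+$, while each point of $\partial\mC^s\setminus E^+$ is fixed by some parabolic. By ii), $q^{-1}(E^+)$ is therefore $A$ with the vertices of all cusp pieces deleted, and the fibers over $E^+$ are finite.

\begin{lemma}\label{proper}
If $M\subset E^+$ is compact, then so is $q^{-1}(M)$.
\end{lemma}

\begin{proof}
First let $p=0$. Suppose that $q(x_i)=q(y_i)$, $x_i\to x\in A$ and $y_i\to y\ne x$. The geodesic $xy$ is a limit of simple geodesics, hence simple. By Lemma \ref{pieces}, $y\in A$ and $q(y)=q(x)$. Thus saturations of closed sets are closed. The quotient map $q$ is then closed with finite fibers, hence proper.

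Now let $p\ge1$. Suppose that $q(x_i)\to\mu\in E^+$ and $x_i\to x\in S^1\setminus q^{-1}(\mu)$. We derive a contradiction. Choose a geodesic $\ell$ with parabolic endpoints that strictly separates $x$ from the finite set $q^{-1}(\mu)$.

By Theorem \ref{ct} i), there are two sequences of vertices converging to $\mu$, whose regions meet opposite sides of $\ell$. Join corresponding terms by geodesics in $\mC^s$. These converge uniformly to $\mu$, and the closed regions along each have connected union. So there are vertices $v_i=(\gamma_i,U_i)\to\mu$ and points $w_i\in U_i\cap\ell$. All the $\tilde\gamma_i$ miss fixed horoballs at the ends of $\ell$. We can therefore choose the $w_i$ in a compact segment and assume that $w_i\to w\in\ell$. Assume also that $\gamma_i/\length(\gamma_i)$ converges to a measured lamination $\nu$.

We claim that $\nu$ fills. Since the $w_i$ are bounded, for each curve $\alpha$ of $S^+$ the number $i(v_i,\alpha)$ is $O(\length(\gamma_i))$. It is at least the intersection number of the images in $S$. So a subsequence of $v_i/\length(\gamma_i)$ converges to a nonzero measured lamination $\nu^+$, whose support is $\mu$. Suppose that $i(\nu,\delta)=0$ for a simple closed geodesic $\delta$. After passing to a subsequence, the $w_i$ lie in the closure of one component $U$ of $\BH\setminus\tilde\delta$. Then $i(v_i,(\delta,U))\le i(\gamma_i,\delta)$, so $i(\nu^+,(\delta,U))=0$. This is impossible, so $\nu$ has support $\lambda\in E$.

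Let $m_i$ be a side of $U_i$ nearest to $w_i$. By super convergence its distance from $w_i$ is bounded, and we can assume that $m_i$ converges to a geodesic $m$ in a piece $P$ of $\lambda$. The interior of the perpendicular from $w_i$ to $m_i$ misses $\tilde\gamma_i$. So no leaf of $\tilde\lambda$ crosses the interior of its limit, and $w\in P$.

Let $x'$ be an endpoint of $m$ that is a vertex of $P$. Choose generators $h_i$ of the stabilizers of the $m_i$, with attracting fixed points tending to $x'$. Fix $x_0\in q^{-1}(E^+)$. As $r\to\infty$, the point $h_i^rx_0$ tends to the attracting fixed point of $h_i$. The images under $h_i^r$ of a measure on $q(x_0)$ tend projectively to a measure on the two twisting curves, one of which is $v_i$. Any projective limit of laminations not crossing $v_i$ has support $\mu$. Hence, for $r_i$ growing fast enough, $h_i^{r_i}x_0\to x'$ and $q(h_i^{r_i}x_0)\to\mu$. Thus $q(x')=\mu$ and $P=\hull(q^{-1}(\mu))$. This misses $\ell$, contradicting $w\in P$.
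\end{proof}

\section{The double suspension of a set of laminations}

In this section $K\subset E$ is compact and nonempty. Let $\mG$ be the set of simple geodesics of $\BH$, and let $\mG_K\subset\mG$ consist of those that lie in a piece of some $\lambda\in K$. Both are closed in the space of geodesics, the second by Lemma \ref{pieces} iii).

\begin{definition}
Let $D_K$ be obtained from $S^1$ by collapsing each of the following sets to a point:

i) the vertex set of each non-cusp piece of each $\lambda\in K$;

ii) for each parabolic point $a$, the set $S^1\cap\bigcup_{\lambda\in K}P_a(\lambda)$.

\noindent These sets are disjoint by Lemma \ref{pieces} i). We write $[x]$ for the class of $x$.
\end{definition}

The pairs of points of $S^1$ that are equal or span a geodesic of $\mG_K$ form a closed relation. Its composition with itself is the relation defining $D_K$, which is therefore closed. Thus $D_K$ is compact and metrizable.

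Let $Q$ be obtained from $K\times\bar\BH$ by collapsing $K\times\{x\}$ to a point for each $x\in S^1$. Then $Q$ is the join $K*S^1$, the double suspension of $K$. Define $f:Q\to D_K$ by $f(\lambda,x)=[x]$ for $x\in S^1$. For $w\in\BH$, let $f(\lambda,w)$ be the class of the ideal points of the piece of $\lambda$ containing $w$.

\begin{proposition}\label{suspension}
The map $f$ is a continuous surjection with contractible fibers. Hence, in reduced cohomology, $\cH^{k+2}(D_K)\cong\cH^k(K)$ for all $k$.
\end{proposition}

\begin{proof}
Let $(\lambda_i,w_i)\to(\lambda,w)$ in $K\times\bar\BH$. Each $w_i$ is in the hull of three points $x_i,y_i,z_i\in S^1$ that are all equal or all lie in one piece of $\lambda_i$. Pass to a subsequence so that they converge to $x,y,z$. By Lemma \ref{pieces} iii) and the disjointness of pieces, these are all equal or all lie in one piece of $\lambda$. Their hull contains $w$. So $f(\lambda_i,w_i)=[x_i]\to[x]=f(\lambda,w)$, and $f$ is continuous.

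The fiber over a one point class is a point. The fiber over a class of type i) is a copy of the corresponding piece. For a parabolic point $a$, the set
$$\mathcal P=\{(\lambda,w)\mid\lambda\in K,\ w\in P_a(\lambda)\}$$
is compact, by the preceding argument with $x_i=a$. The fiber over $[a]$ is the image of $\mathcal P$ in $Q$. Since a vertex determines its lamination, this image is $\mathcal P/(K\times\{a\})$. Each $P_a(\lambda)$ is convex, so the straight line homotopy to $a$ contracts it. The last statement now follows from the Vietoris--Begle theorem.
\end{proof}

Let $Y\subset S^1$ be the set of endpoints of geodesics in $\mG\setminus\mG_K$. Let $B\subset D_K$ be the image of $N\cup Y$.

\begin{proposition}\label{bad}
The set $B$ is $0$-dimensional. The map $q$ induces an embedding into $E^+$ of every compact $L\subset D_K\setminus B$.
\end{proposition}

\begin{proof}
Being open in $\mG$, the set $\mG\setminus\mG_K$ is $\sigma$-compact, and hence so is $N\cup Y$. Consider the endpoints of lifts of filling closed geodesics, which are dense in $S^1$. They lie in $A$. They are not in $Y$, because an axis asymptotic to a simple geodesic is itself simple. So every compact subset of $N\cup Y$ is nowhere dense in $S^1$, hence $0$-dimensional.

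By Lemma \ref{pieces} i) and ii), no vertex of a piece of a member of $K$ lies in $N\cup Y$. Thus $S^1\to D_K$ is injective on $N\cup Y$. It follows that $B$ is a countable union of compact $0$-dimensional sets, and the sum theorem gives $\dim B=0$.

Now let $[x]\notin B$, so that $x\in A$. Suppose that $x$ is a vertex of a piece of some $\lambda\in E$. Then $\lambda\in K$, since otherwise $x\in Y$. The piece is not a cusp piece, since $[a]\in B$ for each parabolic $a$. Whether or not $x$ is a vertex, we conclude that $q(x)\in E^+$ and that $[x]$ is exactly the fiber of $q$ through $x$. Hence $q$ induces a continuous injection of the compact set $L$.
\end{proof}

We will use the separation theorem in the following form. If $u\ne v$ are points of a closed set $Z\subset D_K$, then $Z$ is the union of closed sets $Z_u\not\ni v$ and $Z_v\not\ni u$ whose intersection misses the $0$-dimensional set $B$.

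\begin{proposition}\label{lower}
$c(S^+)\ge c(S)+1$.
\end{proposition}

\begin{proof}
Let $k=c(S)$. Choose $K$ with nonzero reduced cohomology in degree $k$; if $k=0$, take two points. By Proposition \ref{suspension} there is a nonzero $\omega\in\cH^{k+2}(D_K)$. By continuity of \v Cech cohomology and Zorn's lemma, there is a minimal closed set $Z$ on which $\omega$ is nonzero.

The set $Z$ has at least two points. It is therefore the union of two proper closed subsets whose intersection $L$ misses $B$. The class $\omega$ vanishes on both subsets, so $\cH^{k+1}(L)\ne0$ by Mayer--Vietoris. By Proposition \ref{bad}, $L$ embeds in $E^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steenrod}]
Fix distinct $a,b\in N$, cutting $S^1$ into closed arcs $J_1,J_2$. For compact $M\subset E^+$ put $M_j=q(J_j\cap q^{-1}(M))$. By Lemma \ref{proper} these sets are compact, and they cover $M$. For $\mu\in M_1\cap M_2$, the fiber $q^{-1}(\mu)$ has points in the interiors of both arcs. It is thus the vertex set of a piece of a unique $\rho(\mu)\in E$. Since $q^{-1}(M)$ is compact and misses $a$ and $b$, Lemma \ref{pieces} iii) shows that $\rho$ is continuous. The compositions
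$$H^{st}_{k+1}(M)\xrightarrow{\ \partial\ }H^{st}_k(M_1\cap M_2)\xrightarrow{\ \rho_*\ }H^{st}_k(E)$$
are compatible with enlarging $M$. They define $s:H^{st}_{k+1}(E^+)\to H^{st}_k(E)$.

Let $K\subset E$ be compact and $z\in H^{st}_k(K)$. The chord $ab$ cuts $Q$ into contractible halves $Q_j=K*J_j$, which meet in the suspension $\Sigma=K*\{a,b\}$. Apply the separation theorem to $[a],[b]\in D_K$ and pull back by $f$. This gives a closed cover $Q=Q_a\cup Q_b$ with $b\notin Q_a$ and $a\notin Q_b$, where $f$ maps $\hat L=Q_a\cap Q_b$ into $D_K\setminus B$. Let $\zeta\in H^{st}_{k+1}(\hat L)$ be the Mayer--Vietoris boundary of the double suspension of $z$.

The boundary maps of the two covers of $Q$ commute up to sign. So the boundary of $\zeta$ in $H^{st}_k(\hat L\cap\Sigma)$ is, up to sign, the boundary of the suspension of $z$ for the cover $\{\Sigma\cap Q_a,\Sigma\cap Q_b\}$. This cover refines a cover of $\Sigma$ by two cones. Hence the class projects to $\pm z$ in $K$.

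Finally, let $M$ be the image of the map $\hat L\to E^+$ induced by $f$ and $q$. This map sends $\hat L\cap Q_j$ into $M_j$. On $\hat L\cap\Sigma$ its composition with $\rho$ is the projection to $K$. Therefore $s$ sends the image of $\zeta$ to $\pm z$.
\end{proof}

\section{Upper bounds}

In this section $k=c(S)$. Thus each compact $C\subset E$ has $\cH^j(C)=0$ for $j>k$, and $\dim C\le k+1$ by Lemma \ref{kc}. For $X\subset E\times\BH$, we write $X_\lambda\subset\BH$ for its fiber over $\lambda$.

\begin{lemma}\label{planar}
Let $V\subset\BR^2$ be open and let $Z$ be closed in $V$. If $Z$ contains no component of $V$, then $H^j_c(Z)=0$ for $j\ge2$.
\end{lemma}

\begin{proof}
The map $H^2_c(V\setminus Z)\to H^2_c(V)$ is onto, and both spaces have no cohomology above degree $2$. Apply the long exact sequence.
\end{proof}

\begin{lemma}\label{leray}
Let $X\subset E\times\BH$ be locally compact. Assume that $X$ is an increasing union of open subsets $X^i$, each projecting into a compact subset of $E$. If $H^j_c(X_\lambda)=0$ for all $\lambda$ and all $j>r$, then $H^m_c(X)=0$ for $m>k+1+r$.
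\end{lemma}

\begin{proof}
Let $\bar E$ be a metric compactification of $E$ and $e:X\to\bar E$ the projection. The Leray spectral sequence with terms $H^l(\bar E;R^je_!\BZ)$ converges to $H^{l+j}_c(X)$. The stalks of $R^je_!\BZ$ are the groups $H^j_c(X_\lambda)$, so this sheaf vanishes for $j>r$.

For each $j$, the sheaf is the direct limit of the corresponding sheaves for the $X^i$. These are supported on compact sets of dimension at most $k+1$. Cohomology of a compact space commutes with direct limits of sheaves, so the terms with $l>k+1$ vanish.
\end{proof}

\begin{definition}
For compact $M\subset E^+$ let $A_M=q^{-1}(M)$. It is compact by Lemma \ref{proper}, and it is nowhere dense because it misses $N$. Let $\Omega_M\subset E\times\BH$ be the set of $(\lambda,w)$ such that the piece of $\lambda$ containing $w$ has its vertices in $A_M$. Such a piece is never a cusp piece. Any other piece has no ideal point in $A_M$.
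\end{definition}

\begin{lemma}\label{model}
The projection $\Omega_M\to\BH$ is proper. If $F\subset M$ is closed and $m\ge2$, then
$$\cH^m(M,F)\cong H^m_c(\Omega_M\setminus\Omega_F).$$
\end{lemma}

\begin{proof}
Let $(\lambda_i,w_i)\in\Omega_M$ with $w_i\to w\in\bar\BH$. Choose three vertices of the piece through $w_i$, allowing repetitions, whose hull contains $w_i$. Pass to a subsequence so that they converge. Their limits lie in one fiber of $q$ in $A_M$, and have $w$ in their hull.

If $w\in S^1$, then $w$ is one of these limits. If $w\in\BH$, then two of the limits are distinct. The limits are then vertices of a piece of some $\lambda$, and $\lambda_i\to\lambda$ by Lemma \ref{pieces} iii). Thus $(\lambda_i,w_i)\to(\lambda,w)\in\Omega_M$, which proves properness.

Compactify $\Omega_M$ to $X_M=\Omega_M\cup A_M$ by declaring that $(\lambda_i,w_i)\to x\in A_M$ when $w_i\to x$. Map $X_M$ to $M$ by $q$ on $A_M$, and by sending $(\lambda,w)$ to the image of the vertices of its piece. The preceding paragraphs show that this map is continuous. Its fibers are points and pieces, and the preimage of $F$ is $X_F$. By Vietoris--Begle,
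$$\cH^m(M,F)\cong H^m_c(X_M\setminus X_F).$$
Deleting the closed $0$-dimensional subset $A_M\setminus A_F$ does not change the right side when $m\ge2$.
\end{proof}

\begin{lemma}\label{halfplane}
Let $R$ be $\BH$ or an open half plane, and let $\Omega=\Omega_M\cap(E\times R)$. Then $H^m_c(\Omega)=0$ for $m\ge k+2$.
\end{lemma}

\begin{proof}
Let $G=R\cap\hull(A_M)$. Since $A_M$ is nowhere dense, there is a point $o\in R\setminus G$. For $i\ge1$, let $\Delta_i$ be the image of $R$ under the Euclidean homothety with center $o$ and ratio $i/(i+1)$. Put $\Delta_0=\emptyset$. By Lemma \ref{model}, the projection $C_i\subset E$ of $\Omega\cap(E\times\bar\Delta_i)$ is compact. Define
$$T=\bigcup_{i\ge1}C_i\times(G\setminus\Delta_{i-1}).$$
This space is proper over $R$, hence locally compact, and it contains $\Omega$ as a closed subset. It suffices to show that $H^m_c(T)=0$ and $H^{m+1}_c(T\setminus\Omega)=0$.

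\smallskip
\noindent\emph{Step 1.} $H^m_c(T)=0$ for $m\ge k+2$.

Let $R_i=\Delta_i\setminus\bar\Delta_{i-1}$. The sets $C_i\times(G\cap R_i)$ are disjoint and open in $T$. The complement of their union is the topological sum of the compact sets $C_{i+1}\times(G\cap\partial\Delta_i)$.

Each $R_i$ is a disc or an annulus about $o$, so it is not contained in the convex set $G$. By Lemma \ref{planar}, $G\cap R_i$ has no compactly supported cohomology above degree $1$. The same is true of $G\cap\partial\Delta_i$. The $C_i$ have no cohomology above degree $k$. Step 1 follows from the K\"unneth formula and the long exact sequence.

\smallskip
\noindent\emph{Step 2.} $H^{m+1}_c(T\setminus\Omega)=0$ for $m\ge k+2$.

Fix $\lambda$ and put $V=R\setminus\Omega_\lambda$. The fiber $(T\setminus\Omega)_\lambda$ is closed in the open set $V$ and is contained in $G$. A point $w\in V$ lies in a piece $P$ of $\lambda$ with no ideal point in $A_M$. Since $P$ meets $R$, it has an ideal point $x$ in the interior of the ideal boundary of $R$. The ray from $w$ to $x$ stays in $P\cap R\subset V$. It leaves $G$, because $x\notin A_M$.

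Thus no component of $V$ lies in $G$. By Lemma \ref{planar}, the fiber has no compactly supported cohomology above degree $1$. Apply Lemma \ref{leray} with $r=1$, exhausting $T\setminus\Omega$ by its parts over the $\Delta_i$.
\end{proof}

\begin{proposition}\label{upper}
$c(S^+)\le c(S)+1$. If $p\ge1$, then $\kappa(S^+)\le c(S)+1$.
\end{proposition}

\begin{proof}
The first statement follows from Lemmas \ref{model} and \ref{halfplane}, with $F=\emptyset$ and $R=\BH$.

Now let $p\ge1$, let $F\subset M\subset E^+$ be compact, and let $m\ge k+2$. By Lemma \ref{model} it suffices to show that $H^m_c(\Omega_M\setminus\Omega_F)=0$.

The set $\BH\setminus\hull(A_F)$ is either $\BH$ or a disjoint union of open half planes. Let $W$ be the part of $\Omega_M$ lying over it. Then $W$ is an open subset of $\Omega_M\setminus\Omega_F$, and $H^m_c(W)=0$ by Lemma \ref{halfplane}.

Let $X=(\Omega_M\setminus\Omega_F)\setminus W$. The fiber $X_\lambda$ is the union of the sets $P\cap\hull(A_F)$, where $P$ ranges over the pieces of $\lambda$ with vertices in $A_M\setminus A_F$. Each of these sets is convex. It is a compact subset of $\BH$, since $P$ and $\hull(A_F)$ have no common ideal point. As $p\ge1$, any two of them are separated by a side of a cusp piece, which misses $X_\lambda$. Hence the nonempty ones are the components of $X_\lambda$.

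A locally compact Hausdorff space with compact components is a directed union of compact open sets. Each compact open subset of $X_\lambda$ maps onto its totally disconnected space of components with convex fibers. By Vietoris--Begle, $H^j_c(X_\lambda)=0$ for $j>0$. Lemma \ref{leray} with $r=0$ gives $H^m_c(X)=0$. The exact sequence
$$H^m_c(W)\to H^m_c(\Omega_M\setminus\Omega_F)\to H^m_c(X)$$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lower} and \ref{upper}, $c(S_{g,p+1})=c(S_{g,p})+1$ whenever $3g+p\ge5$. Thus $c(S_{g,p})-(3g+p-4)$ is independent of $p$.

Let $p\ge2$. If $3g+p\ge6$, apply Proposition \ref{upper} to $S_{g,p-1}$ to obtain $\kappa(S_{g,p})\le c(S_{g,p})$. Equality follows from Lemma \ref{kc}. Otherwise the surface is $S_{0,5}$ or $S_{1,2}$, and $\kappa=c=1$ by \cite{HP}. The statement for $p\le1$ is Lemma \ref{kc}.
\end{proof}

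\section{Applications}

\begin{corollary}
Fix $g$. Suppose that for one $p$ the space $\EL(S_{g,p})$ contains a compact set with nonzero cohomology in a degree greater than $3g+p-4$. If $p\ge2$, it is enough that it contain a compact set of dimension greater than $3g+p-4$. Then the Hensel--Przytycki conjecture fails for every surface of genus $g$ with $n\ge1$.
\end{corollary}

\begin{proof}
Here $\epsilon(g)>0$, so $\dim\EL(S)\ge n+\epsilon(g)>n$ for every such surface.
\end{proof}

\begin{corollary}\label{one}
Suppose that for one surface $S$ of genus $g$ the space $\EL(S)$ is homeomorphic to $\BR^{2n+1}_{n+j}$, where $0\le j\le n$. Then $\epsilon(g)=j$.
\end{corollary}

\begin{proof}
This space has dimension $n+j$. It contains the boundary of any coordinate $(n+j+1)$-dimensional box whose corners have only irrational coordinates.
\end{proof}

In particular $\epsilon(0)=\epsilon(1)=\epsilon(2)=0$, by \cite{HP} and \cite{G}. Corollary \ref{one} also shows that in no genus $g\ge2$ can Gabai's conjectural description hold both for the closed surface and for a punctured one.

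\section{Problems}

\begin{problem}
Compute $\epsilon(g)$ for all $g$. By Theorem \ref{main} one may use any convenient number of punctures.
\end{problem}

\begin{question}
Is $\dim\EL(S)=c(S)$ for every $S$? If so, Theorem \ref{main} gives $\dim\EL(S_{g,p})=\dim\EL(S_{g,0})+p$ for all $g\ge2$.
\end{question}

\end{document}
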